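\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Scomp}{\widehat{\cS}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\title[Gagliardo-Nirenberg inequalities for small exponents]{Gagliardo-Nirenberg inequalities and Carleman-Sobolev classes for small exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all inequalities in which the $L^r$-quasi-norm of the derivatives of a given order of a function on $\R^d$ is bounded by a product of powers of other such quasi-norms. Any number of factors and all exponents in $(0,\infty]$ are allowed, and all endpoint cases are settled. Below the exponent one, the conditions of Gagliardo and Nirenberg must be supplemented by a chain of linear inequalities which does not involve the dimension. We also prove that every bound for one of these quasi-norms in terms of finitely many others comes from a product inequality. Finally, we show that the phase transition of the Carleman-Sobolev classes, previously known in one variable, occurs at the same threshold in every dimension.
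\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Our aim is to decide when some derivatives of a smooth function control another one, if sizes are measured in $L^p$ and the exponents may be smaller than one. For exponents $p\geq1$ the classical tool is the inequality
$$
\norm{\nabla^jf}_r\leq C\norm{f}_{p_1}^{1-\theta}\norm{\nabla^kf}_{p_2}^{\theta}
$$
of Gagliardo \cite{Gagliardo} and Nirenberg \cite{Nirenberg}. Its range of validity is known in detail, also for fractional orders \cite{BM1,BM2,Chen}. It is known as well that $r$ and $p_1$ can be taken below one. Gabushin \cite{Gabushin} studied two-factor inequalities on the line for all positive exponents, and a proof of first order inequalities in $\R^d$ is given in \cite[Appendix II]{KR}. Products of several $L^2$-norms appear in \cite{Ilyin}.

A small exponent on a high derivative is a different matter. Following an example of Douady, Peetre \cite{Peetre} proved that for $0<p<1$ the completion of the test functions in $\norm{f}_p+\ldots+\norm{f^{(k)}}_p$ is a direct sum of $k+1$ copies of $L^p$. These quasi-norms are therefore independent of each other. Some relations do survive, however. The paper \cite{BW} of Behm and Wennman rests on Hedenmalm's inequality
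\begin{equation}\label{hed}
\norm{f}_\infty\leq\norm{f^{(K)}}_\infty^{q^K}\prod_{k=1}^K\norm{f^{(k)}}_p^{pq^{k-1}},\qquad q=1-p,
\end{equation}
for smooth $f\in L^p(\R)$ with derivatives in $L^p(\R)$. They define a Carleman-Sobolev class by completing a space of test functions in $\sup_k\norm{f^{(k)}}_p/M_k$. Letting $K\to\infty$ in \eqref{hed}, they find that the completion consists of smooth functions if $\sum q^k\log M_k<\infty$. For regular sequences with a divergent sum they conjectured that the derivatives uncouple. This was proved by Wennman \cite{Wennman} and by Hedenmalm and Wennman \cite{HW}. All of these works treat one variable.

One would like to know which other relations survive below the exponent one, and what becomes of them in several variables. We give a complete answer. Consider the inequality
\begin{equation}\label{GN}
\norm{\nabla^jf}_r\leq C\prod_{i=1}^m\norm{\nabla^{k_i}f}_{p_i}^{\theta_i},\qquad f\in C_c^\infty(\R^d),
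\end{equation}
where $0<r,p_i\leq\infty$, and the $\theta_i$ are positive with sum one. Put $\bar k=\sum\theta_ik_i$ and $\bar t=\sum\theta_i/p_i$. Our main result, Theorem~\ref{main}, says that for $r<\infty$ the inequality holds if and only if
$$
\bar k-j=d\Big(\bar t-\frac1r\Big),\qquad \bar k\geq j,\qquad
\sum_{i:\,k_i\geq n}\theta_i\Big(k_i-n+1-\frac1{p_i}\Big)\geq0\quad\text{for all }n>j.
$$
For $r=\infty$ the same is true apart from an explicit family of exceptions, for which the inequality fails. The first two conditions are those of Gagliardo and Nirenberg. The third is automatic if all $p_i\geq1$. It states how much weight the other high derivatives must carry to compensate for a small exponent. We are not aware of an earlier classification of this kind, even on the line.

Two examples may be helpful. If $d\geq2$, $0<\theta<1$ and $r$ is determined by scaling, then
$$
\norm{f}_r\leq C\norm{\nabla f}_{1/2}^\theta\norm{\nabla^2f}_1^{1-\theta}
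$$
holds exactly when $\theta\leq1/2$. Applying the classical inequality to $\nabla f$ and then Sobolev's inequality to $f$ only reaches $\theta\leq1/(d+1)$. In $\R^3$, and for $0<a<1/2$, the inequality
$$
\norm{f}_\infty\leq C\norm{\nabla f}_3^{1-2a}\norm{\nabla^4f}_{1/2}^a\norm{\nabla^5f}_1^a
$$
always meets the three conditions, but it is true exactly when $a\geq2/7$.

The second result, Theorem~\ref{additive}, shows that nothing is lost by considering products. If $\norm{\nabla^jf}_r$ stays bounded whenever finitely many quasi-norms $\norm{\nabla^{k_i}f}_{p_i}$ do, then an inequality \eqref{GN} holds with some of these as factors.

The third result, Theorem~\ref{carleman}, concerns Carleman-Sobolev classes on $\R^d$. The obvious extension of \eqref{hed} differentiates once in every variable at each step, and leads to the condition $\sum q^{k/d}\log M_k<\infty$. We prove that the true threshold is $\sum q^k\log M_k<\infty$, whatever the dimension.

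The positive results begin with an estimate on intervals. We apply it on lines to approximate a function by a polynomial on most of a cube. Since a few lines can be discarded, the resulting bound does not see a small hole cut out of the cube. This is what allows us to sum over all scales without loss at the endpoints. The counterexamples are box splines, which replace the iterated convolutions of \cite{BW}.

Section~1 contains the definitions. Section~2 proves the inequalities, and Section~3 shows that there are no others. Carleman-Sobolev classes are treated in Section~4, and Section~5 contains some concluding comments.

\section{Preliminaries and definitions}

Functions are real-valued, and $|\nabla^kf|=\max_{|\alpha|=k}|\partial^\alpha f|$. Recall that $\norm{\cdot}_p^{\min(1,p)}$ is subadditive, and that H\"older's inequality holds for all positive exponents.

We fix a dimension $d\geq1$, a pair $(j,r)$ and pairs $(k_i,p_i)$, $1\leq i\leq m$. The orders $j,k_i$ are non-negative integers and the exponents $r,p_i$ lie in $(0,\infty]$. We assume that no pair $(k_i,p_i)$ equals $(j,r)$, since such a factor can be cancelled in \eqref{GN}. The \emph{weights} $\theta=(\theta_i)$ are positive with sum one. Constants $C$ may depend on all these data, but never on the function, interval or cube at hand.

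Put $t_i=1/p_i$, and let $\bar k$ and $\bar t$ be the weighted means of the $k_i$ and $t_i$. Define vectors $D$ and $V_n$, $n>j$, in $\R^m$ by
$$
D_i=k_i-j-dt_i,\qquad
V_{n,i}=\begin{cases}k_i-n+1-t_i,&k_i\geq n,\\0,&k_i<n.\end{cases}
$$

\begin{definition}
The weights are \emph{admissible} if
\begin{align}
\theta\cdot D&=-d/r,\tag{A}\label{A}\\
\bar k&\geq j,\tag{B}\label{B}\\
\theta\cdot V_n&\geq0\quad\text{for all }n>j.\tag{C}\label{C}
\end{align}
An index $n$ is \emph{active} if $\theta\cdot V_n=0$. Admissible weights are \emph{exceptional} if $r=\infty$, $\bar t<1$, and $D$ lies in the linear span of the vectors $V_n$ with $n$ active.
\end{definition}

Condition \eqref{A} reads $\bar k-j=d(\bar t-1/r)$. Given \eqref{A}, condition \eqref{B} is thus the same as $\bar t\geq1/r$. If $r=\infty$ and $k_i\leq j$, then $D_i<0$ while all $V_{n,i}$ vanish. Hence exceptional weights occur only when all $k_i>j$. The simplest case is $D=0$, which includes the failure of $\norm{f}_\infty\leq C\norm{\nabla f}_d$ for $d\geq2$.

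For $f\in C_c^\infty(\R^d)$, $f\neq0$, let $\Pi>0$ be the product on the right of \eqref{GN}, and put
$$
d\mu=\frac1m\sum_{i:\,p_i<\infty}\frac{|\nabla^{k_i}f|^{p_i}}{\norm{\nabla^{k_i}f}_{p_i}^{p_i}}\,dx.
$$
This measure has mass at most one, and if $\bar t>0$ then for every measurable set $S$
\begin{equation}\label{mu}
\prod_i\norm{\nabla^{k_i}f}_{L^{p_i}(S)}^{\theta_i}\leq C\,\Pi\,\mu(S)^{\bar t}.
\end{equation}

For $K\geq1$ let $\cP_K$ be the space of polynomials of degree less than $K$ in each variable. If $J$ is a bounded interval we write
$$
E_K(g;J)=\min_{P\in\cP_K}\norm{g-P}_{L^\infty(J)}.
$$

\begin{lemma}\label{poly}
\textup{(a)} If $Q$ is a cube, $S\subset Q$ and $|S|\geq|Q|/2$, then $\sup_Q|P|\leq C\sup_S|P|$ for $P\in\cP_K$.

\textup{(b)} If $h$ is smooth on a compact interval $J$, $l\geq0$ and $0<p\leq\infty$, then
$$
\norm{h^{(l)}}_{L^\infty(J)}\leq C\big(|J|^{-l-1/p}\norm{h}_{L^p(J)}+E_K(h^{(l)};J)\big).
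$$
\end{lemma}

\begin{proof}
We may take $Q$ and $J$ of unit size. If (a) failed, a limit of normalized polynomials would be non-zero and vanish on a set of positive measure. For (b), put $E=E_K(h^{(l)};J)$. Integrating a best approximation $l$ times gives $P\in\cP_{K+l}$ such that $h-P$ and $h^{(l)}-P^{(l)}$ are bounded by $E$. All quasi-norms on $\cP_{K+l}$ are equivalent, so $\norm{P^{(l)}}_\infty\leq C\norm{P}_p\leq C(\norm{h}_p+E)$.
\end{proof}

\section{Product inequalities for admissible weights}

Here is our main result.

\begin{theorem}\label{main}
The inequality \eqref{GN} holds, with a constant independent of $f\in C_c^\infty(\R^d)$, if and only if the weights are admissible and not exceptional.
\end{theorem}

Sufficiency is proved at the end of this section, and necessity in Section~3.

\subsection{Inequalities on the line}

The next lemma is where condition \eqref{C} comes from. Its inductive step contains the step by which \eqref{hed} is proved.

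\begin{lemma}\label{interval}
Let $j=0$ and $1\leq k_i\leq K$, and assume \eqref{C}. If $g$ is smooth on a compact interval $I$, then
$$
E_K(g;I)\leq C|I|^{\theta\cdot V_1}\prod_i\norm{g^{(k_i)}}_{L^{p_i}(I)}^{\theta_i}.
$$
\end{lemma}

\begin{proof}
We use induction on $K$. By scaling we may take $I=[0,1]$. Put $h=g'$ and let $\lambda$ be the total weight of the factors of order one. If $\lambda>0$, H\"older's inequality shows that their product is at least $b^\lambda$, where $b=\norm{h}_{L^p(I)}$ and $t=1/p$ is the weighted mean of their $t_i$. If $\lambda=1$, which includes the case $K=1$, then \eqref{C} says that $p\geq1$. Hence $E_K(g;I)\leq\norm{h}_{L^1(I)}\leq b$.

Let $\lambda<1$, and write the product of the other factors as $\Phi^{1-\lambda}$. These are derivatives of $h$ of orders $k_i-1$, and with the weights $\theta_i/(1-\lambda)$ they satisfy \eqref{C}. By induction,
\begin{equation}\label{ind}
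E_{K-1}(h;J)\leq C|J|^a\Phi\quad\text{for all intervals }J\subset I,\qquad a=\frac{\theta\cdot V_2}{1-\lambda}\geq0.
\end{equation}
An integration gives $E_K(g;I)\leq C\Phi$, which settles the case $\lambda=0$. For $0<\lambda<1$ we need $E_K(g;I)\leq Cb^\lambda\Phi^{1-\lambda}$. This follows if $\Phi\leq b$, and it is trivial if $b=0$. So let $0<b<\Phi$. If $p\geq1$, then $E_K(g;I)\leq b$ and we are done.

If $p<1$, put $\delta=(b/\Phi)^{1/(a+t)}<1$. Lemma~\ref{poly}(b) and \eqref{ind}, applied to all $J\subset I$ of length $\delta$, give
$$
\norm{h}_{L^\infty(I)}\leq C(\delta^{-t}b+\delta^a\Phi)=2C\delta^{-t}b.
$$
Therefore
$$
E_K(g;I)\leq\norm{h}_{L^1(I)}\leq b^p\norm{h}_{L^\infty(I)}^{1-p}\leq C\delta^{1-t}b.
$$
Now $0\leq\theta\cdot V_1=\lambda(1-t)+(1-\lambda)(a+1)=(1-\lambda)(a+t)+1-t$. Hence $\delta^{1-t}\leq\delta^{-(1-\lambda)(a+t)}=(\Phi/b)^{1-\lambda}$, as required.
\end{proof}

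We pass to the whole line by choosing intervals on which two competing terms balance. This device goes back to Gagliardo and Nirenberg; see \cite{FFRS}.

\begin{proposition}\label{line}
If $d=1$ and the weights are admissible, then \eqref{GN} holds.
\end{proposition}

\begin{proof}
Let $f\neq0$, $g=f^{(j)}$ and $K=\max k_i$, and let $\lambda$ be the total weight of the factors with $k_i\leq j$. If $\lambda=1$, then all $k_i=j$ by \eqref{B}, and \eqref{GN} is H\"older's inequality. If $\lambda=0$, then $D=V_{j+1}$, so \eqref{A} and \eqref{C} force $r=\infty$ and $\theta\cdot V_{j+1}=0$. Lemma~\ref{interval} gives $E_K(g;I)\leq C\Pi$ for every $I$. Choose $I$ so that $g$ is supported in its left half. By Lemma~\ref{poly}(a) the approximating polynomial is bounded by $C\Pi$, and hence so is $g$.

Let $0<\lambda<1$. For an interval $J$ put $c_i(J)=|J|^{D_i}\norm{f^{(k_i)}}_{L^{p_i}(J)}$ and
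$$
u(J)=\prod_{k_i>j}c_i(J)^{\theta_i/(1-\lambda)},\qquad v(J)=\prod_{k_i\leq j}c_i(J)^{\theta_i/\lambda}.
$$
Lemma~\ref{interval} gives $E_K(g;J)\leq Cu(J)$. Apply Lemma~\ref{poly}(b) to $h=f^{(k_i)}$, where $i$ minimizes $c_i(J)$ among the factors with $k_i\leq j$. We obtain
\begin{equation}\label{uv}
\norm{g}_{L^\infty(J)}\leq C\big(u(J)+v(J)\big).
\end{equation}

Fix $x$ with $g(x)\neq0$, and consider open intervals $J$ centered at $x$. As $|J|\to0$ we have $u(J)\to0$, so \eqref{uv} shows that $v(J)>u(J)$ for short $J$. For long $J$ we have $u(J)=c|J|^a$ and $v(J)=c'|J|^{-a'}$, with $c,c'>0$ and $a,a'\geq0$. In fact $a'>0$. Otherwise all pairs with $k_i\leq j$ would equal $(j,\infty)$, and \eqref{A} would give $r=\infty$, which we have excluded. Thus $u(J)>v(J)$ for long $J$. By continuity $u(J_x)=v(J_x)$ for some $J_x$, and then
$$
\norm{g}_{L^\infty(J_x)}\leq Cu(J_x)^{1-\lambda}v(J_x)^\lambda=C|J_x|^{-1/r}\prod_i\norm{f^{(k_i)}}_{L^{p_i}(J_x)}^{\theta_i}.
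$$
This proves \eqref{GN} if $r=\infty$. If $r<\infty$, then \eqref{mu} and $r\bar t\geq1$ give $\int_{J_x}|g|^r\leq C\Pi^r\mu(J_x)$. Any compact subset of $\{g\neq0\}$ is covered by finitely many $J_x$, with no point in more than two of them. Summing, we get $\norm{g}_r\leq C\Pi$.
\end{proof}

\begin{corollary}\label{slice}
If the weights are admissible and $\bar k=j$, then \eqref{GN} holds in every dimension.
\end{corollary}

\begin{proof}
Here $\bar t=1/r$, so the weights are admissible also for $d=1$. Apply Proposition~\ref{line} on all lines parallel to a unit vector $w$. H\"older's inequality in the transversal variables gives $\norm{\partial_w^jf}_r\leq C\Pi$. Every $\partial^\alpha$ with $|\alpha|=j$ is a linear combination of finitely many $\partial_w^j$.
\end{proof}

\subsection{Approximation on most of a cube}

Fix $K\geq1$ and put $\eta=2^{-d-2}$. Dyadic cubes are taken half-open. For a smooth function $g$ and a dyadic cube $Q$, let $e(Q)$ be the infimum of the numbers $a>0$ for which some $P\in\cP_K$ satisfies
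$$
|\{x\in Q:|g(x)-P(x)|>a\}|\leq\eta|Q|.
$$
Oscillations in measure of this kind, and telescoping estimates like the next one, are familiar from \cite{Stromberg,DS}.

\begin{lemma}\label{telescope}
If $g$ is smooth and belongs to $L^p(\R^d)$ for some $p<\infty$, then
$$
|g(x)|\leq C\sum_{Q\ni x}e(Q),\qquad x\in\R^d,
$$
where the sum runs over dyadic cubes and $C=C(d,K)$.
\end{lemma}

\begin{proof}
Let $Q_n$, $n\in\mathbb Z$, be the dyadic cube of side $2^{-n}$ containing $x$. We may assume that the sum is finite. Choose summable numbers $a_n>e(Q_n)$ and corresponding polynomials $P_n$. By the choice of $\eta$, we have $|P_n-P_{n+1}|\leq a_n+a_{n+1}$ on at least half of $Q_{n+1}$. Lemma~\ref{poly}(a) gives $|P_n(x)-P_{n+1}(x)|\leq C(a_n+a_{n+1})$. The same lemma shows that $P_n(x)\to g(x)$ as $n\to\infty$, because $g$ is continuous. It also shows that $P_n(x)\to0$ as $n\to-\infty$, because $|g|\leq(4/|Q_n|)^{1/p}\norm{g}_p$ on three quarters of $Q_n$. Now sum over $n$.
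\end{proof}

We measure a family of lines parallel to a coordinate axis by the $(d-1)$-dimensional measure of its cross-section.

\begin{lemma}\label{lines}
There is $\epsilon_0=\epsilon_0(d,K)\in(0,\eta]$ with the following property. Suppose that in each coordinate direction, $E_K(g;L\cap Q)\leq a$ for all lines $L$ through $Q$ except a proportion at most $\epsilon_0$. Then $e(Q)\leq Ca$.
\end{lemma}

\begin{proof}
We may take $Q=[0,1)^d$. Call the excepted lines bad. Fix intervals $J_1,\ldots,J_K\subset[0,1)$ of length $1/(2K)$, at mutual distances at least $1/(2K)$. For $1\leq n\leq d$ choose nodes $y_{n,\nu}\in J_\nu$, and let $T_n$ be Lagrange interpolation in the variable $x_n$ at these nodes. The operators $T_n$ are bounded in the supremum norm, uniformly in the nodes. Hence $|g-T_ng|\leq Ca$ on each line in direction $n$ which is not bad. The polynomial $P=T_1\cdots T_dg$ lies in $\cP_K$, and
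$$
g-P=\sum_{n=1}^dT_1\cdots T_{n-1}(g-T_ng).
$$
Thus $|g(x)-P(x)|\leq Ca$ unless, for some $n$, the line in direction $n$ through one of the points
$$
(y_{1,\nu_1},\ldots,y_{n-1,\nu_{n-1}},x_n,\ldots,x_d)
$$
is bad. There are at most $dK^{d-1}$ such lines. Choose $x\in Q$ and the nodes independently and uniformly at random. Each of the lines is then bad with probability at most $(2K)^{d-1}\epsilon_0$. Take $\epsilon_0=\eta/(d(2K^2)^{d-1})$. By Fubini's theorem there are nodes for which the set of excluded $x$ has measure at most $\eta$.
\end{proof}

For $d\geq2$, fix an integer $H\geq1$ with $2^{-H(d-1)}\leq\epsilon_0/2$. A \emph{hole} in a dyadic cube of side $\ell$ is a dyadic subcube of side $2^{-H}\ell$. The following estimate is the key to the endpoint cases.

\begin{lemma}\label{hole}
Let $d\geq2$, $j=0$ and $0\leq k_i\leq K$, and assume \eqref{C}. For every dyadic cube $Q$ of side $\ell$ and every hole $Q'$ in $Q$,
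$$
e(Q)\leq C\ell^{\theta\cdot D}\prod_i\norm{\nabla^{k_i}g}_{L^{p_i}(Q\setminus Q')}^{\theta_i}.
$$
\end{lemma}

\begin{proof}
By scaling let $\ell=1$, and put $b_i=\norm{\nabla^{k_i}g}_{L^{p_i}(Q\setminus Q')}$. If $k_i=0$, Chebyshev's inequality shows that $|g|\leq Cb_i$ outside $Q'$ and a set of measure $\eta/2$. As $|Q'|\leq\eta/2$, we get $e(Q)\leq Cb_i$ by taking $P=0$.

Let $\Phi$ be the weighted geometric mean of the $b_i$ with $k_i\geq1$, if there are any. In each coordinate direction, the lines meeting $Q'$ have measure at most $\epsilon_0/2$. By Fubini's theorem and Chebyshev's inequality, the other lines satisfy
$$
\norm{\nabla^{k_i}g}_{L^{p_i}(L\cap Q)}\leq Cb_i\quad\text{for all }i,
$$
apart from a family of measure $\epsilon_0/2$. On these lines $E_K(g;L\cap Q)\leq C\Phi$ by Lemma~\ref{interval}. Lemma~\ref{lines} gives $e(Q)\leq C\Phi$. It remains to take a geometric mean of the bounds obtained.
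\end{proof}

\subsection{Summation over all cubes}

For a measure $\mu$ put
$$
\mu^*(Q)=\min\{\mu(Q\setminus Q'):Q'\text{ is a hole in }Q\}.
$$
Many nested cubes can have large measure, but few can have large $\mu^*$. The next lemma plays the part of the weak-$\ell^1$ estimates for $BV$ in \cite{CDPX,CDDD}.

\begin{lemma}\label{count}
If $\mu(\R^d)\leq1$ and $\lambda>0$, then at most $H/\lambda$ dyadic cubes satisfy $\mu^*(Q)\geq2\lambda$.
\end{lemma}

\begin{proof}
Put $\phi(s)=\min(s,\lambda)$ and
$$
\Delta(Q)=\sum_{Q'}\phi(\mu(Q'))-\phi(\mu(Q)),
$$
where $Q'$ runs over the holes in $Q$. They partition $Q$ and $\phi$ is subadditive, so $\Delta(Q)\geq0$. Let $S_n\in[0,1]$ be the sum of $\phi(\mu(Q))$ over the dyadic cubes of side $2^{-n}$. The sum of $\Delta(Q)$ over the same cubes is $S_{n+H}-S_n$. Telescoping in each residue class modulo $H$ gives $\sum_Q\Delta(Q)\leq H$.

Suppose that $\mu^*(Q)\geq2\lambda$. If all holes have measure at most $\lambda$, then $\sum_{Q'}\phi(\mu(Q'))=\mu(Q)\geq2\lambda$. Otherwise some hole $Q'$ contributes $\lambda$ to this sum, and the others contribute at least $\phi(\mu(Q\setminus Q'))=\lambda$. In both cases $\Delta(Q)\geq\lambda$.
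\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
By Proposition~\ref{line} and Corollary~\ref{slice} we may assume that $d\geq2$ and $\bar k>j$. Then $\bar t>1/r$.

\emph{Step 1: reduction to $j=0$.} Suppose that some $k_i<j$. Since $\bar k>j$, there is $\rho\in(0,1)$ with
$$
\sum_{k_i<j}\theta_i(j-k_i)=\rho\sum_{k_i>j}\theta_i(k_i-j).
$$
Take the factors with $k_i<j$ with weights $\theta_i$, and those with $k_i>j$ with weights $\rho\theta_i$. Let $\theta_0$ be their total weight and $1/p_0$ the weighted mean of their $t_i$. They have mean order $j$ and satisfy \eqref{C}. By Corollary~\ref{slice} their product is at least $c\norm{\nabla^jf}_{p_0}^{\theta_0}$, with $c>0$. We replace this product by the new factor, leaving the weights $(1-\rho)\theta_i$ on the factors with $k_i>j$. This preserves $\bar k$, $\bar t$ and \eqref{C}.

The new family contains a factor of order $j$ with finite exponent. Indeed, if $p_0=\infty$ then $t_i=0$ whenever $k_i\neq j$, while $\bar t>0$. For this factor $D_i\neq0$ and all $V_{n,i}=0$, so the new $D$ is not in the span of the new $V_n$. The pair $(j,p_0)$ might equal $(j,r)$, but this is harmless below.

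We may thus assume that all $k_i\geq j$. Considering each $g=\partial^\alpha f$ with $|\alpha|=j$, we may assume that $j=0$. Let $K=\max k_i$, and let $\Pi$ and $\mu$ refer to $g\neq0$. By Lemma~\ref{hole}, \eqref{A} and \eqref{mu},
\begin{equation}\label{basic}
e(Q)\leq C\,\Pi\,|Q|^{-1/r}\mu^*(Q)^{\bar t}.
\end{equation}

\emph{Step 2: the case $r<\infty$.} For $\nu\geq0$ let $\Lambda_\nu$ be the set of dyadic cubes with $2^{-\nu-1}<\mu^*(Q)\leq2^{-\nu}$. It has at most $C2^\nu$ elements, by Lemma~\ref{count}. Put
$$
G_\nu=\sum_{Q\in\Lambda_\nu}|Q|^{-1/r}\chi_Q.
$$
The cubes containing a given point have distinct sizes, so at each point this sum is comparable to its largest term. (This is an observation of Temlyakov; see \cite{DeVore}.) Hence $G_\nu^r\leq C\sum_{Q\in\Lambda_\nu}|Q|^{-1}\chi_Q$, and $\norm{G_\nu}_r\leq C2^{\nu/r}$. Lemma~\ref{telescope} and \eqref{basic} give
$$
|g|\leq C\,\Pi\sum_{\nu\geq0}2^{-\nu\bar t}G_\nu.
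$$
Since $\bar t>1/r$, the $L^r$-quasi-norms of the terms decay geometrically. Thus $\norm{g}_r\leq C\Pi$.

\emph{Step 3: the case $r=\infty$, $\bar t\geq1$.} Let $Q_n$ be the dyadic cube of side $2^{-n}$ containing $x$. Then $Q_{n+H}$ is a hole in $Q_n$, and no point lies in more than $H$ of the sets $Q_n\setminus Q_{n+H}$. Hence
$$
|g(x)|\leq C\,\Pi\sum_n\mu(Q_n\setminus Q_{n+H})\leq CH\,\Pi.
$$

\emph{Step 4: the case $r=\infty$, $\bar t<1$.} Now $D$ is not in the span of the active $V_n$. So there is $\xi\in\R^m$, orthogonal to these vectors, with $a=\xi\cdot D>0$. If $\xi$ is small, the vectors $\theta^\pm=\theta\pm\xi$ have positive entries and satisfy \eqref{C}. Let $\lambda^\pm$ be the sums of their entries and $\Pi^\pm$ the corresponding products. Then $\lambda^++\lambda^-=2$ and $\Pi^+\Pi^-=\Pi^2$. As $\theta\cdot D=0$, Lemma~\ref{hole} with the weights $\theta^\pm/\lambda^\pm$ gives
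$$
e(Q)\leq C\min\big\{(\ell^a\Pi^+)^{1/\lambda^+},\,(\ell^{-a}\Pi^-)^{1/\lambda^-}\big\}
$$
for cubes of side $\ell$. The two expressions agree at exactly one $\ell>0$. Their common value $z$ satisfies $z^{\lambda^++\lambda^-}=\Pi^+\Pi^-$, so $z=\Pi$. Summing two geometric series in Lemma~\ref{telescope}, we find $\norm{g}_\infty\leq C\Pi$.
\end{proof}

\section{Converse results}

We now show that the list in Theorem~\ref{main} is complete, and then that it accounts for all bounds of any form. Fix $K>j$ with $K\geq\max k_i$. For $s\in\R$ and $\sigma=(\sigma_{j+1},\ldots,\sigma_K)$ with $\sigma_n\geq0$, put
$$
F(s,\sigma)=sD+\sum_{n=j+1}^K\sigma_nV_n\in\R^m.
$$

\subsection{Construction of test functions by box splines}

In \cite{BW} the test functions are convolutions of characteristic functions of intervals. We convolve segments in general position instead. The resulting functions are box splines, and the facts about them used below are standard \cite{BHR}. We include the proofs.

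\begin{proposition}\label{test}
There are a multi-index $\alpha$ with $|\alpha|=j$, numbers $0<c<R$, and functions $f_{s,\sigma}\in C_c^\infty(\R^d)$ with the following properties.
\begin{enumerate}
\item $f_{s,\sigma}$ is supported in $|x|\leq Re^{-s}$.
\item On $|x|<ce^{-s}$ it is a polynomial of degree at most $j$, and $\partial^\alpha f_{s,\sigma}=1$ there.
\item $\norm{\nabla^{k_i}f_{s,\sigma}}_{p_i}\leq Ce^{F_i(s,\sigma)}$ for all $i$, with $C$ independent of $s$ and $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat $s=0$ and put $f_{s,\sigma}(x)=e^{-js}f_{0,\sigma}(e^sx)$. Fix vectors $w_1,\ldots,w_{d+K}$, any $d$ of which are linearly independent, and write $\partial_I=\prod_{\nu\in I}\partial_{w_\nu}$.

Every derivative of order $k\leq K$ is a linear combination of the operators
\begin{equation}\label{basis}
\partial_I,\qquad I\subset\{1,\ldots,d+k-1\},\quad\#I=k.
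\end{equation}
Indeed, their number is the dimension of the space of forms of degree $k$. Their symbols are independent: at a non-zero vector orthogonal to the $d-1$ vectors $w_\nu$ with $\nu\leq d+k-1$, $\nu\notin I$, only the symbol of $\partial_I$ is non-zero.

Let $\beta_\nu$ be the uniform probability measure on the segment $[0,\ell_\nu w_\nu]$. Then $\partial_{w_\nu}\beta_\nu$ is $\ell_\nu^{-1}$ times a difference of two unit point masses. The convolution of $d$ of the $\beta_\nu$ is the normalized characteristic function of a parallelepiped.

Take $\ell_\nu=1$ for $\nu\leq d+j$, and put $B=\beta_1*\cdots*\beta_{d+j}$. By \eqref{basis}, the distributional derivatives of $B$ of order at most $j$ are bounded functions. Those of order $j+1$ are supported in finitely many hyperplanes. So $B$ is piecewise a polynomial of degree at most $j$. As $B\neq0$ has compact support, some $\partial^\alpha B$ with $|\alpha|=j$ is a non-zero constant on one of the pieces. We translate $B$ and multiply it by a constant so that this piece contains a ball $|x|<2c$, on which $\partial^\alpha B=1$.

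For $j<n\leq K$ put $\ell_{d+n}=\delta_n=\epsilon\exp(-\sigma_{j+1}-\ldots-\sigma_n)$, and define
$$
f_{0,\sigma}=B*\beta_{d+j+1}*\cdots*\beta_{d+K}*\varphi.
$$
Here $\varphi$ is a smooth probability density supported in $|x|\leq\delta_K$. The number $\epsilon\leq1$ is fixed so small that the convolution of the factors after $B$ is supported in $|x|<c$. Then (1) and (2) hold, and so does (3) when $k_i\leq j$.

Let $j<k\leq K$, and let $I$ be as in \eqref{basis}. Up to a constant, $\partial_If_{0,\sigma}$ is $\prod_{\nu\in I}\ell_\nu^{-1}$ times a signed sum of $2^k$ translates of $h*\gamma$. Here $h$ is the convolution of the $d$ measures $\beta_\nu$ with $\nu\leq d+k$, $\nu\notin I$, and $\gamma$ is a probability density supported in $|x|\leq C\delta_k$. The parallelepiped of $h$ has volume comparable to the product $v$ of these $d$ lengths $\ell_\nu$. The smallest of them is $\ell_{d+k}=\delta_k$, and none exceeds one. Hence $v\leq\delta_k$, and $h*\gamma$ is bounded by $C/v$ and supported in a set of measure at most $Cv$. It follows that
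$$
\norm{\partial_If_{0,\sigma}}_{1/t}\leq\frac{C\delta_k^t}{\delta_{j+1}\cdots\delta_k}\leq C\exp\Big(\sum_{n=j+1}^k\sigma_n(k-n+1-t)\Big),
$$
which is (3).
\end{proof}

Fix $\kappa>\log(R/c)$. By (1) and (2), the derivatives of order greater than $j$ of $f_{s,\sigma}$ are supported in the annulus $ce^{-s}\leq|x|\leq Re^{-s}$. These annuli are disjoint for values of $s$ which differ by at least $\kappa$.

\subsection{Necessity of the conditions}

For $\tau\geq0$, let $f$ be a sum of $\lfloor e^\tau\rfloor$ translates of $f_{s,\sigma}$ with disjoint supports. By Proposition~\ref{test},
\begin{equation}\label{ratio}
\frac{\norm{\nabla^{k_i}f}_{p_i}}{\norm{\nabla^jf}_r}\leq Ce^{G_i},\qquad G_i=F_i(s,\sigma)+\frac{ds}r+\tau\Big(t_i-\frac1r\Big).
\end{equation}
The vectors $G$ form a convex cone $\mathcal G\subset\R^m$. Varying $s$, $\tau$ and $\sigma$ separately, we see that $\theta\cdot G\geq0$ on $\mathcal G$ if and only if \eqref{A}, \eqref{B} and \eqref{C} hold.

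\begin{proof}[Proof of necessity in Theorem~\ref{main}]
If \eqref{GN} holds, then \eqref{ratio} shows that $\theta\cdot G$ is bounded below on the cone $\mathcal G$. It is therefore non-negative there, and the weights are admissible.

Suppose that they are exceptional. Then all $k_i>j$, and $D=\sum c_nV_n$, where the sum is over the active $n\leq K$. Given $N$, choose $S\geq N\kappa\sum|c_n|$. For $1\leq\nu\leq N$ put $\sigma_n^\nu=S-c_n\nu\kappa\geq0$ if $n$ is active, and $\sigma_n^\nu=0$ otherwise. Then
$$
F(\nu\kappa,\sigma^\nu)=S\sum_{n\text{ active}}V_n=:F^*
$$
does not depend on $\nu$, and $\theta\cdot F^*=0$. Let $f=\sum_{\nu=1}^Nf_{\nu\kappa,\sigma^\nu}$. We have $\partial^\alpha f(0)=N$. The derivatives of order $k_i$ of the terms have disjoint supports, so $\norm{\nabla^{k_i}f}_{p_i}\leq CN^{t_i}e^{F_i^*}$. Thus \eqref{GN} would give $N\leq CN^{\bar t}$ for all $N$, which is false since $\bar t<1$.
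\end{proof}

\subsection{Necessity of a product inequality}

By homogeneity, $\norm{\nabla^jf}_r$ is bounded on the set where all $\norm{\nabla^{k_i}f}_{p_i}\leq1$ if and only if
\begin{equation}\label{sum}
\norm{\nabla^jf}_r\leq C\sum_{i=1}^m\norm{\nabla^{k_i}f}_{p_i},\qquad f\in C_c^\infty(\R^d).
\end{equation}

\begin{theorem}\label{additive}
The inequality \eqref{sum} holds if and only if some non-empty subfamily of the pairs $(k_i,p_i)$ has weights which are admissible and not exceptional.
\end{theorem}

\begin{proof}
One direction follows from Theorem~\ref{main}. For the other, assume that no such weights exist. In this proof we allow zero weights, and identify $\theta$ with the subfamily on which it is positive. We use the separation theorem in the following form. If a non-empty convex set in $\R^m$ contains no vector with all entries negative, then there are weights $\theta$ such that $\theta\cdot G\geq0$ for all $G$ in the set.

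If $\mathcal G$ contains a vector with all entries negative, its large multiples disprove \eqref{sum}, by \eqref{ratio}. Otherwise admissible weights exist. By assumption they are all exceptional. Hence $r=\infty$, and $\bar t<1$ for all admissible weights.

We claim that there are $y=(s,\sigma)$ and $\epsilon>0$ with
\begin{equation}\label{y}
F_i(y)\leq1-t_i-\epsilon\quad\text{for all }i.
\end{equation}
If not, separation gives weights with $\theta\cdot F(s,\sigma)+\bar t-1\geq0$ for all $(s,\sigma)$. They satisfy \eqref{A} and \eqref{C}, and hence \eqref{B} since $r=\infty$. They also satisfy $\bar t\geq1$, a contradiction.

Next, let $\Gamma$ be the cone of all $\vartheta\in[0,\infty)^m$ with $\vartheta\cdot V_n\geq0$ for all $n$. The function $\vartheta\cdot D$ does not take both signs on $\Gamma$. For suppose that $\vartheta^\pm\in\Gamma$ and $\pm\vartheta^\pm\cdot D>0$. Some combination $\theta$ of $\vartheta^+$ and $\vartheta^-$ with positive coefficients is then admissible. The vector $\vartheta^+$ is supported where $\theta$ is positive. It is orthogonal to each $V_n$ which is active for $\theta$, but not to $D$. So $\theta$ is not exceptional, again a contradiction. By Farkas' lemma there is therefore $z=(s^*,\sigma^*)$, with $s^*=\pm1$ and $\sigma_n^*\geq0$, such that $F_i(z)\leq0$ for all $i$.

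Let $f$ be the sum of the functions $f_{s,\sigma}$ with
$$
(s,\sigma)=y\log N+\nu\kappa z,\qquad1\leq\nu\leq N.
$$
Then $\partial^\alpha f(0)=N$. By \eqref{y}, the $i$-th quasi-norm of the $\nu$-th term is at most $CN^{1-t_i-\epsilon}e^{\nu\kappa F_i(z)}$. If $k_i>j$ the supports are disjoint, so $\norm{\nabla^{k_i}f}_{p_i}\leq CN^{1-\epsilon}$. If $k_i\leq j$, then $F_i(z)=s^*D_i$ is non-zero, hence negative. The terms then decay geometrically and the same bound follows. Letting $N\to\infty$ we see that \eqref{sum} fails.
\end{proof}

\section{Carleman-Sobolev classes in several variables}

Fix $0<p<1$, put $q=1-p$, and let $\M=(M_k)_{k\geq0}$ be a sequence of numbers $M_k\geq1$. Following \cite{BW}, we put $\norm{f}_\M=\sup_\alpha\norm{\partial^\alpha f}_p/M_{|\alpha|}$ and
$$
\cS=\Big\{f\in C^\infty(\R^d):\norm{f}_\M<\infty,\ \limsup_{k\to\infty}q^k\log\norm{\nabla^kf}_\infty\leq0\Big\}.
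$$
The families $(g_\alpha)$ of $L^p$-functions with $\sup_\alpha\norm{g_\alpha}_p/M_{|\alpha|}<\infty$ form a complete space. We identify the completion $\Scomp$ of $\cS$ with the closure in this space of the jets $(\partial^\alpha f)$, $f\in\cS$.

\begin{theorem}\label{carleman}
Let $d\geq1$.
\begin{enumerate}
\item[(i)] If $\sum q^k\log M_k<\infty$, then $\norm{\partial^\alpha f}_\infty\leq C_\alpha\norm{f}_\M$ for all $\alpha$ and all $f\in\cS$. The map $(g_\alpha)\mapsto g_0$ embeds $\Scomp$ continuously in $C^\infty(\R^d)$, and $g_\alpha=\partial^\alpha g_0$.
\item[(ii)] Suppose that $M_0=1$, that $\log M_k$ is convex, and that $k^{-2}\log M_k\to\infty$. If $\sum q^k\log M_k=\infty$, then $\Scomp$ contains every family $(g_\alpha)$ such that $\norm{g_\alpha}_p/M_{|\alpha|}\to0$ as $|\alpha|\to\infty$.
\end{enumerate}
\end{theorem}

For $d=1$, part (i) is due to Behm and Wennman \cite{BW}. Part (ii) is proved for $d=1$ in \cite{HW}, under slightly different regularity assumptions; see also \cite{Wennman}. The main new point is that (i) needs no stronger hypothesis when $d\geq2$. For (ii) we use cutoff functions made by infinite convolution, as in these papers and in \cite[Section~1.3]{Hormander}.

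\begin{lemma}\label{cutoff}
Assume the hypotheses of \textup{(ii)}. Given a bounded interval $I$ and $\epsilon>0$, there is $\psi\in C_c^\infty(\R)$ with $0\leq\psi\leq1$ which equals $\chi_I$ at distance more than $\epsilon$ from the endpoints of $I$, and satisfies
$$
\norm{\psi^{(k)}}_p\leq\epsilon e^{-k}M_k\quad(k\geq1),\qquad\log\norm{\psi^{(k)}}_\infty\leq O(k^2).
$$
\end{lemma}

\begin{proof}
Let $u_k=\frac12\log M_k$ for $k\leq N$, and continue this sequence linearly with its last slope. It is convex, and $0\leq u_k\leq\frac12\log M_k$. Put $A_k=\sum_{i\geq1}pq^{i-1}u_{k+i}$. This sequence is convex, it is $O(k)$ for fixed $N$, and $A_{k-1}=pu_k+qA_k$. As $N\to\infty$ we have $A_0\to\infty$, and hence $A_1-A_0=p(A_0-u_1)/q\to\infty$.

Put $a_k=A_k-A_0+k^2$ and $\delta_k=e^{a_{k-1}-a_k}$. Then $\delta_{k+1}\leq\delta_k/2$, and $\delta_1\to0$ as $N\to\infty$. Let
$$
\psi=\chi_I*h_1*h_2*\cdots,\qquad h_k=\delta_k^{-1}\chi_{[0,\delta_k]}.
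$$
For $k\geq1$ the derivative $\psi^{(k)}$ is a signed sum of $2^k$ translates of the function $(\delta_1\cdots\delta_{k-1})^{-1}h_k*h_{k+1}*\cdots$. This function is bounded by $e^{a_k}$ and supported in an interval of length $2\delta_k$. We get the bound for $\norm{\psi^{(k)}}_\infty$, and also
$$
\log\norm{\psi^{(k)}}_p\leq\frac{a_{k-1}-qa_k}p+Ck\leq u_k-A_0+k^2+Ck\leq\log M_k-k-A_0+C',
$$
with $C'$ independent of $N$. It remains to take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{carleman}]
(i) Let $\norm{f}_\M=1$, $g=\partial^\alpha f$ and $j=|\alpha|$. Fix an integer $K>(d-1)/p$ and a coordinate direction. For a line $L$ in this direction, let $h$ be the $K$-th derivative of $g$ along $L$, and put
$$
X_k(L)=M_{j+K+k}^{-p}\norm{h^{(k)}}_{L^p(L)}^p,\qquad k\geq0.
$$
Then $\int X_k\,dL\leq1$, so all $X_k$ are finite for almost every $L$. On such a line $\norm{h}_\infty\leq\norm{h'}_1\leq\norm{h'}_p^p\norm{h'}_\infty^q$, and iteration gives \eqref{hed} for $h$. By the inequality of arithmetic and geometric means,
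$$
\norm{h}_\infty^p\leq\norm{\nabla^{j+K+n}f}_\infty^{pq^n}\prod_{k=1}^nM_{j+K+k}^{p^2q^{k-1}}\,\Big(q^n+\sum_{k=1}^npq^{k-1}X_k(L)\Big)
$$
for every $n$. Let $n\to\infty$, and use the hypothesis on $\M$ and the definition of $\cS$. After integration over $L$ we obtain
$$
\int\norm{h}_{L^\infty(L)}^p\,dL\leq C,
$$
where $C$ depends on $\M$ and $j$ but not on $f$.

Let $Q$ be a dyadic cube of side $\ell$. Taylor's formula gives $E_K(g;L\cap Q)\leq\ell^K\norm{h}_{L^\infty(L)}$. By Chebyshev's inequality this is at most $C\ell^{K-(d-1)/p}$ for all lines through $Q$ except a proportion $\epsilon_0$. Lemma~\ref{lines} gives the first of the bounds
$$
e(Q)\leq C\ell^{K-(d-1)/p},\qquad e(Q)\leq C\ell^{-d/p}.
$$
The second follows from $\norm{g}_p\leq M_j$, by taking $P=0$. We use the first for $\ell\leq1$ and the second for $\ell>1$. Lemma~\ref{telescope} then yields $\norm{g}_\infty\leq C$.

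A Cauchy sequence in $\cS$ therefore converges uniformly, with all its derivatives, to a smooth function. The derivatives of this function agree almost everywhere with the $L^p$-limits $g_\alpha$. This proves (i).

(ii) Let $Q$ be a cube with sides parallel to the axes. Let $\Psi$ be the tensor product of the functions given by Lemma~\ref{cutoff} for its sides, with $\epsilon\leq1$. Since $\log M_k$ is convex and $M_0=1$, the sequence $\M$ is non-decreasing and $M_kM_l\leq M_{k+l}$. Hence
$$
\norm{\partial^\beta\Psi}_p\leq C_Q\,\epsilon e^{-|\beta|}M_{|\beta|},\qquad\beta\neq0.
$$
If $P$ is a polynomial, Leibniz' rule shows that $P\Psi\in\cS$ and that
$$
\norm{\partial^\beta(P\Psi)-\Psi\,\partial^\beta P}_p\leq C_{P,Q}\,\epsilon(1+|\beta|)^{\deg P}e^{-|\beta|}M_{|\beta|}
$$
for all $\beta$. Letting $\epsilon\to0$, we find that $(\chi_Q\partial^\beta P)_\beta\in\Scomp$.

Now fix $\alpha$ and divide $Q$ into small equal cubes. On the cube with center $x_\nu$ use $P=(x-x_\nu)^\alpha/\alpha!$, and add the resulting elements of $\Scomp$. The sum has $\chi_Q$ in position $\alpha$, and it vanishes in position $\beta$ unless $\beta\leq\alpha$. In the remaining positions it tends uniformly to zero as the division is refined. So $\Scomp$ contains the family with $\chi_Q$ in position $\alpha$ and zero elsewhere. Linear combinations of these families approximate every family in (ii).
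\end{proof}

\section{Conclusions and a conjecture}

Theorem~\ref{main} places Hedenmalm's inequality \eqref{hed} in the general picture. For $j=0$, its weights turn every condition in \eqref{C} into an equality. As \eqref{C} does not involve $d$, the same weights work in $\R^d$. Thus
$$
\norm{f}_r\leq C\norm{\nabla^Kf}_\infty^{q^K}\prod_{k=1}^K\norm{\nabla^kf}_p^{pq^{k-1}},\qquad\frac1r=\frac{d-1}d\cdot\frac{1-q^K}p,
$$
which serves as a substitute for Sobolev's inequality below the exponent one.

The reason why the dimension drops out of \eqref{C} and of Theorem~\ref{carleman} is visible in the proofs. By Lemma~\ref{hole} the oscillation of a function is still detected after a small cube is removed. The extremal functions of Proposition~\ref{test} accordingly have their derivatives concentrated near hyperplanes.

A Laplacian, in contrast, can concentrate near points, so we expect the dimension to return if gradients are replaced by powers of $\Delta$. A formal computation with concentration at scales $e^{-s_k}$ suggests that $\log\norm{\Delta^kf}_p$ then behaves like $2(s_1+\ldots+s_{k-1})-dqs_k/p$. This leads to the following statement, which we have not proved.

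\begin{conjecture}
Let $\log M_k$ be convex, with $k^{-2}\log M_k\to\infty$. The inequality $\norm{f}_\infty\leq C\sup_k\norm{\Delta^kf}_p/M_k$ holds for all Schwartz functions on $\R^d$ with compactly supported Fourier transform if and only if
$$
\sum_k\Big(\frac{dq}{dq+2p}\Big)^k\log M_k<\infty.
$$
\end{conjecture}

\end{document}
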